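\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum confinement at characteristic points]{Geometric quantum confinement at characteristic points and on generic almost-Riemannian manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of quantum confinement by a hypersurface with characteristic points. On a complete sub-Riemannian manifold whose measure has a singularity $|\psi|^{-\alpha}$ along a smooth hypersurface $\{\psi=0\}$, the minimally defined sub-Laplacian is essentially self-adjoint if and only if $\alpha\geqslant 1$ or $\alpha\leqslant-3$, whatever the position of the distribution relative to the hypersurface. This covers the Popp sub-Laplacian of generic rank-two distributions in dimension three. We then treat the singularities of determinantal hypersurfaces, and prove the essential self-adjointness conjectured by Boscain and Laurent for generic almost-Riemannian structures in every dimension.
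\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, setting, and main results}\label{sec:intro}

\subsection{Singular structures and geometric quantum confinement}~

A singularity of the metric may be reached by geodesics in finite time and still be impenetrable to a quantum particle, with no boundary condition imposed. This effect is well understood on Grushin-type cylinders, that is, on $\R\times\mathbb{S}^1$ with orthonormal frame $\{\partial_x,|x|^\alpha\partial_y\}$ and volume $|x|^{-\alpha}\ud x\,\ud y$. There the Laplace-Beltrami operator, defined away from $\{x=0\}$, is essentially self-adjoint precisely when $\alpha\in(-\infty,-3]\cup[1,+\infty)$ \cite{BL,BP}. For $\alpha\in[0,1)$ its self-adjoint extensions were classified by Gallone, Michelangeli, and Pozzoli \cite{GMP}; see \cite{BQ} for curved and higher-dimensional versions. These cylinders are models for a general question: does the singular set of a sub-Riemannian structure confine a quantum particle?

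Here is the setting. Let $N$ be a connected smooth manifold without boundary, of dimension $n\geqslant2$. A \emph{sub-Riemannian structure} on $N$ is a smooth morphism $\xi:U\to TN$ from a Euclidean vector bundle, such that the images $X_1,\dots,X_m$ of any local orthonormal frame of $U$ are Lie bracket generating \cite{ABB}. We always assume that $N$ is \emph{complete} for the associated distance $d$. Let $\cZ\subset N$ be closed, and let $\omega$ be a smooth positive measure on $M:=N\setminus\cZ$. Set
\[
 \nabla f\cdot\nabla g\;:=\;\sum_i(X_if)(X_ig)\,,\qquad \Delta_\omega\;:=\;\sum_i\big(X_i^2+(\dive_\omega X_i)X_i\big)\,.
\]
The minimal Hamiltonian is the non-negative symmetric operator
\begin{equation}
 H\;:=\;-\Delta_\omega\,,\qquad\mathcal{D}(H)\;:=\;C^\infty_c(M)
\end{equation}
in $L^2(M,\ud\omega)$. If $H$ is essentially self-adjoint, its closure is reduced by the decomposition of $M$ into connected components, and the Schr\"odinger flow never transfers mass from one component to another. This is \emph{geometric quantum confinement}.

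Two choices of $\omega$ are intrinsic. The structure is \emph{almost-Riemannian} if $m=n$ and $\xi$ is invertible on a dense set \cite{ABS}. Then $\cZ$ is the set where $\xi$ is not invertible,
\begin{equation}\label{eq:vol}
 \ud\omega\;=\;|\det(X_1,\dots,X_n)|^{-1}\,\ud x_1\cdots\ud x_n
\end{equation}
is the Riemannian volume, and $\Delta_\omega$ is the Laplace-Beltrami operator. For a general structure one takes for $M$ the equiregular region and for $\omega$ Popp's measure (see \cite[Sect.~2]{FPR}).

Boscain and Laurent \cite{BL} proved confinement for compact orientable almost-Riemannian surfaces of step two and for a flat Martinet structure. They conjectured it for structures that are rank-varying or non-equiregular on a hypersurface; see also the formulations in \cite[Sect.~1]{PRS} and \cite[Sect.~1]{FPR}. To state what is known, let us say that $\omega$ \emph{has order} $\alpha\in\R$ at $p\in\cZ$ if, near $p$,
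\begin{equation}\label{eq:order}
 \cZ\;=\;\{\psi=0\}\,,\qquad\omega\;=\;|\psi|^{-\alpha}\mu\,,
\end{equation}
where $\mu$ is a smooth positive measure and $\psi$ is a smooth function with $\ud\psi(p)\neq0$. Such a point is \emph{characteristic}, or a \emph{tangency point}, if all the $X_i(p)$ are tangent to $\cZ$, that is, if $\nabla\psi(p)=0$.

\begin{theorem}[Confinement without characteristic points, \cite{PRS,FPR}]\label{thm:known}
Let $\omega$ be Popp's measure. Assume that $\cZ$ is a compact hypersurface along which $\omega$ has a constant positive integer order, and that $\cZ$ has no characteristic points. Then $H$ is essentially self-adjoint.
\end{theorem}

Two features of generic structures escape this theorem. The first is the presence of characteristic points, which in general cannot be removed by a small perturbation. This case is posed as an open problem by Franceschi, Prandi, and Rizzi \cite{FPR2}. The distance from $\cZ$, on which the proof of Theorem \ref{thm:known} is based, is then not smooth. Moreover, for $\alpha=1$ the operator $H$ is locally unitarily equivalent to
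\[
 -\Delta_\mu+\frac{3}{4}\,\frac{|\nabla\psi|^2}{\psi^2}-\frac{\Delta_\mu\psi}{2\psi}\,.
\]
The repulsive term has exactly the critical coefficient and degenerates at characteristic points, where the last term may be attractive and unbounded. On surfaces with tangency points, Beschastnyi \cite{B} determined the closure of the operator perturbed by an additional repulsive potential of size $\psi^{-2}$.

The second feature is that, from dimension four on, the singular set of a generic almost-Riemannian structure need not be smooth: it has conical singularities where the rank of $\xi$ drops by two or more. The present work deals with both features.

\subsection{Scheme of the analysis. Main results}~

Our first result is that the thresholds of the Grushin cylinder hold for every hypersurface in every complete sub-Riemannian manifold.

\begin{theorem}\label{thm:hyper}
Assume that $\omega$ has an order $\alpha(p)$ at each $p\in\cZ$.
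\begin{itemize}
 \item[(i)] If $\alpha(p)\in(-\infty,-3]\cup[1,+\infty)$ for all $p\in\cZ$, then $H$ is essentially self-adjoint.
 \item[(ii)] Otherwise $H$ has infinite deficiency index.
\end{itemize}
\end{theorem}

Nothing is assumed on the set of characteristic points, and $\cZ$ need not be compact. In particular, both of these assumptions can be dropped from Theorem \ref{thm:known}.

For a rank-two distribution in dimension three, Popp's measure has density proportional to $|\psi|^{-1}$, where $\psi=\det(X_1,X_2,[X_1,X_2])$. Generically zero is a regular value of $\psi$ \cite{Mar}. Thus the Martinet case is settled for generic distributions.

\begin{corollary}\label{cor:martinet}
Consider a complete sub-Riemannian structure of rank two on a three-manifold, such that zero is a regular value of $\det(X_1,X_2,[X_1,X_2])$. Then the Popp sub-Laplacian, minimally defined on the contact region, is essentially self-adjoint.
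\end{corollary}

Next, call $p\in\cZ$ \emph{determinantal of corank} $k\geqslant1$ if there are coordinates $(A,s)\in\R^{k\times k}\times\R^{n-k^2}$ centred at $p$ in which
\begin{equation}\label{eq:det}
 \cZ\;=\;\{\psi=0\}\,,\qquad\omega\;=\;|\psi|^{-1}\mu\,,\qquad\psi\;=\;\det A\,,
\end{equation}
with $\mu$ smooth and positive. The corank is the order of vanishing of $\psi$ at $p$, so it does not depend on the coordinates. For $k=2$ the symmetric matrix $(X_iX_j\psi(p))_{i,j}$ is called the \emph{horizontal Hessian}.

\begin{theorem}\label{thm:det}
Assume that every point of $\cZ$ is determinantal, and that the horizontal Hessian has rank at least two at every point of corank two. Then $H$ is essentially self-adjoint.
\end{theorem}

For almost-Riemannian structures these assumptions are generic. This gives the essential self-adjointness conjectured by Boscain and Laurent, for generic structures of any dimension.

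\begin{theorem}\label{thm:generic}
Let $U$ be a Euclidean bundle of rank $n$ over $N$. There is a set $\mathcal{G}$ of morphisms $U\to TN$, open and dense in the Whitney $C^\infty$ topology, such that the Laplace-Beltrami operator of every complete almost-Riemannian structure in $\mathcal{G}$ is essentially self-adjoint on $C^\infty_c(N\setminus\cZ)$. In particular, on a compact manifold confinement holds for an open and dense set of almost-Riemannian structures.
\end{theorem}

We do not address the discreteness of the spectrum, which \cite{BL,PRS,FPR} also obtain in the compact non-characteristic case.

The proofs show that an $L^2$ solution of $\Delta_\omega u=u$ belongs locally to the form domain of the Friedrichs extension, outside a removable set. We start in Sect.~\ref{sec:prep} from the combination of Hardy inequalities and Agmon weights used in \cite{NN,PRS,FPR}. At a characteristic point it gives only $\int|\psi||\nabla u|^2\ud\omega<+\infty$, which is one power of $\psi$ short of finite energy.

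The main new step, in Sect.~\ref{sec:smooth}, recovers that power. In coordinates $(x,y)$ with $x=\psi$ we test the equation against
\[
 (1+h\Lambda)^{-1}u\,,\qquad\Lambda\;=\;\partial_x+(1-\Delta_y)^{1/2}\,,
\]
and let $h\downarrow0$. The resolvent of $\Lambda$ moves mass away from $\cZ$ and gains one power of $x$, so this test function is admissible. The weight $x^{-\alpha}$ decreases, so the only uncontrolled term has a favourable sign. Finally, $\Lambda$ is elliptic and translation invariant, so its commutators with arbitrary vector fields are harmless. Regularisation with commutator estimates goes back to Friedrichs \cite{Fr}, and the sign is of the kind found in Rellich identities.

Sections \ref{sec:two} and \ref{sec:three} treat points of corank two and of higher corank, and the theorems are proved in Sect.~\ref{sec:all}.

\medskip

\textbf{Notation.} Since $H$ commutes with complex conjugation, all functions are taken real. Integrals against $\omega$ are over subsets of $M$.

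\begin{center}
\begin{tabular}{cl}
 $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ & norm and scalar product of $L^2(M,\ud\omega)$\\
 $|\nabla f|$ & length of the horizontal gradient\\
 $|\ud f|$ & Euclidean length of the differential in a chart\\
 $t_+$ & $\max\{t,0\}$\\
 $\mathbf{1}_\Omega$ & indicator function of $\Omega$\\
 $C,c$ & positive constants, which may change from line to line.
\end{tabular}
\end{center}

\section{Preparatory material}\label{sec:prep}

\subsection{Local solutions and their defect set}~

Let $\cF\subset L^2(M,\ud\omega)$ be the completion of $C^\infty_c(M)$ in the norm $(\|\nabla f\|^2+\|f\|^2)^{1/2}$. By weak compactness, the $L^2$ limit of a bounded sequence in $\cF$ belongs to $\cF$.

A \emph{cut-off} is a non-negative, compactly supported, $d$-Lipschitz function on $N$. Compactly supported functions that are Lipschitz in charts are $d$-Lipschitz. We use two standard facts \cite{Fr,GN}. The horizontal gradient of a $d$-Lipschitz function is bounded by its Lipschitz constant. If $f$ has compact support in $M$ and $f,\nabla f\in L^2$, then $f\in\cF$. It follows that multiplication by a cut-off is bounded on $\cF$.

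A \emph{solution} in an open set $O\subset N$ is a function $u\in C^\infty(O\cap M)\cap L^2(O\cap M,\ud\omega)$ with $\Delta_\omega u=u$. By \cite[Theorem X.26]{RS} and hypoellipticity \cite{Ho}, $H$ is essentially self-adjoint if and only if the only solution in $N$ is zero.

The \emph{defect set} $\Sigma(u)$ consists of the points $p\in O$ for which there is no $\eta\in C^\infty_c(O)$ with $\eta(p)\neq0$ and $\eta u\in\cF$. It is a relatively closed subset of $\cZ\cap O$. By a partition of unity, $\chi u\in\cF$ for every cut-off $\chi$ supported in $O\setminus\Sigma(u)$. Moreover,
\begin{equation}\label{eq:weak}
 \int(\nabla u\cdot\nabla f+uf)\,\ud\omega\;=\;0
\end{equation}
for every $f\in\cF$ that vanishes outside a compact subset of $O\setminus\Sigma(u)$. Indeed, such an $f$ is a limit in $\cF$ of functions $\eta f_j$, with $f_j\in C^\infty_c(M)$ and a fixed $\eta\in C^\infty_c(O\setminus\Sigma(u))$, and $\nabla u$ is square-integrable on $\supp\eta$.

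\begin{lemma}\label{lem:cacc}
Let $u$ be a solution in $O$, and let $\chi$ be a cut-off supported in $O$ that vanishes on $\Sigma(u)$. Then $\chi u\in\cF$ and $\|\nabla(\chi u)\|\leqslant\|u\nabla\chi\|$.
\end{lemma}

\begin{proof}
The cut-off $\chi_\delta:=(\chi-\delta)_+$ is supported in $O\setminus\Sigma(u)$. Taking $f=\chi_\delta^2u$ in \eqref{eq:weak} gives
\[
 \|\nabla(\chi_\delta u)\|^2+\|\chi_\delta u\|^2\;=\;\|u\nabla\chi_\delta\|^2\;\leqslant\;\|u\nabla\chi\|^2\,.
\]
Let $\delta\downarrow0$.
\end{proof}

\subsection{Hardy inequalities and Agmon estimates}~

Let $X$ be a smooth vector field and $v$ a smooth function on an open set $\Omega\subset M$. Expanding $\int(X\phi+v\phi)^2\ud\omega\geqslant0$ and integrating by parts, one finds
\begin{equation}\label{eq:hardy}
 \int|X\phi|^2\,\ud\omega\;\geqslant\;\int\big(\dive_\omega(vX)-v^2\big)\phi^2\,\ud\omega\qquad\forall\phi\in C^\infty_c(\Omega)\,.
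\end{equation}
If $\omega=|\psi|^{-\alpha}\mu$, the choice $v=-X\psi/\psi$ gives
\begin{equation}\label{eq:hardypsi}
 \int|X\phi|^2\,\ud\omega\;\geqslant\;\int\Big(\alpha\,\frac{(X\psi)^2}{\psi^2}-\frac{X^2\psi+(\dive_\mu X)X\psi}{\psi}\Big)\phi^2\,\ud\omega\,.
\end{equation}

\begin{lemma}\label{lem:agmon}
Let $u$ be a solution in $O$ that vanishes outside a union $\Omega$ of connected components of $O\cap M$. Let $\rho\geqslant0$ be bounded on $O$, locally Lipschitz in charts, positive on $\Omega$, and zero on $\Sigma(u)$. Assume that for some bounded function $W\geqslant|\nabla\rho|^2$ on $\Omega$,
\begin{equation}\label{eq:hyp}
 \int\frac{W\phi^2}{\rho^2}\,\ud\omega\;\leqslant\;\int|\nabla\phi|^2\,\ud\omega+C\int\frac{\phi^2}{\rho}\,\ud\omega\qquad\forall\phi\in C^\infty_c(\Omega)\,.
\end{equation}
\begin{itemize}
 \item[(i)] For every $\chi\in C^\infty_c(O)$ one has $\int_\Omega\chi^2(Wu^2/\rho+\rho|\nabla u|^2)\,\ud\omega<+\infty$.
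 \item[(ii)] If $\inf_\Omega W>0$, then $\Sigma(u)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $\chi\geqslant0$. Let $t\in\{0,1\}$, and assume that $u^2\rho^{-t}$ is integrable on $K\cap\Omega$ for every compact $K\subset O$. For $\varepsilon>0$ the Lipschitz function
\[
 F(r)\;:=\;\min\big\{r^{\frac{1-t}{2}},\,r\,\varepsilon^{-\frac{1+t}{2}}\big\}
\]
satisfies $F(0)=0$, $F^2\leqslant r^{1-t}$, and $0\leqslant F'\leqslant F/r$, with $F'\leqslant F/(2r)$ for $r>\varepsilon$. Below, $F$ and $F'$ are evaluated at $\rho$.

The function $(\chi F-\delta)_+u$ belongs to $\cF$, and vanishes outside $\Omega$ and outside a compact subset of $O\cap\{\rho>0\}$. By approximation, \eqref{eq:hyp} applies to it. Using Lemma \ref{lem:cacc} and letting $\delta\downarrow0$, we get
\[
 \int_\Omega\chi^2W\frac{F^2}{\rho^2}\,u^2\,\ud\omega\;\leqslant\;\|u\nabla(\chi F)\|^2+C\int_\Omega\chi^2u^2\rho^{-t}\,\ud\omega\,.
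\]
All terms are finite, since $F/\rho$ is bounded. Furthermore,
\begin{equation}\label{eq:gradF}
 |\nabla(\chi F)|^2\;\leqslant\;\chi^2W(F')^2+C\rho^{-t}\,\mathbf{1}_{\supp\chi}
\end{equation}
on $\Omega$, with $C$ independent of $\varepsilon$. Hence
\[
 \frac34\int_{\Omega\cap\{\rho>\varepsilon\}}\chi^2Wu^2\rho^{-1-t}\,\ud\omega\;\leqslant\;C\int_{\Omega\cap\supp\chi}u^2\rho^{-t}\,\ud\omega\,,
\]
so $\chi^2Wu^2\rho^{-1-t}$ is integrable on $\Omega$. By \eqref{eq:gradF} and Lemma \ref{lem:cacc}, $\chi Fu$ is then bounded in $\cF$ as $\varepsilon\downarrow0$. Therefore $\chi\rho^{(1-t)/2}u\in\cF$.

The assumption holds for $t=0$, and the two conclusions give (i). If $\inf W>0$, then by (i) it holds for $t=1$ as well, which gives (ii).
\end{proof}

\begin{corollary}\label{cor:apriori}
Let \eqref{eq:order} hold in $O$, with $\alpha\geqslant1$ and a smooth function $\psi$ that may have critical points. Then for every solution $u$ in $O$ and every $\chi\in C^\infty_c(O)$,
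\begin{equation}\label{eq:apriori}
 \int\chi^2\Big(\frac{|\nabla\psi|^2}{|\psi|}\,u^2+|\psi|\,|\nabla u|^2\Big)\ud\omega\;<\;+\infty\,.
\end{equation}
\end{corollary}

\begin{proof}
The claim is local. Summing \eqref{eq:hardypsi} over $X_1,\dots,X_m$ gives \eqref{eq:hyp} locally, with $\rho=|\psi|$ and $W=|\nabla\psi|^2$.
\end{proof}

\subsection{Removable sets}~

The next lemma is a weighted variant of the codimension-four criterion for removable sets in Riemannian manifolds (see \cite{Mas,BLV}). It allows neighbourhoods of the set to have infinite measure.

\begin{lemma}\label{lem:remov}
Let $u$ be a solution in $N$, and let $S$ be a closed set with $\Sigma(u)\subset S\subset\cZ$. Let $\rho$ be the distance from $S$ in an auxiliary Riemannian metric on $N$, with $\rho=+\infty$ if $S=\emptyset$. Assume that for every compact $K\subset N$
\begin{equation}\label{eq:r4}
 \int_{K\cap\{\rho<r\}}\min\{u^2,1\}\,\ud\omega\;=\;O(r^4)\qquad\textrm{as }r\downarrow0\,.
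\end{equation}
Then $u=0$.
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off, $\theta_r:=\min\{1,(\rho/r-1)_+\}$, and $F(t):=t/(1+|t|)$. Then $F\in C^1$, $F(0)=0$, $0<F'\leqslant1$, and $F(t)^2=t^2F'(t)\leqslant\min\{t^2,1\}$. Composition with $F$ preserves $\cF$, so $f=\theta_r\eta^2F(u)$ is admissible in \eqref{eq:weak}. Since
\[
 2\eta|F(u)|\,|\nabla u|\,|\nabla\eta|\;\leqslant\;\eta^2F'(u)|\nabla u|^2+u^2|\nabla\eta|^2\,,
\]
we obtain
\begin{equation}\label{eq:remov}
 \int\theta_r\eta^2uF(u)\,\ud\omega\;\leqslant\;\|u\nabla\eta\|^2+\frac{C}{r}\int_{\{r\leqslant\rho\leqslant2r\}}\eta^2|F(u)|\,|\nabla u|\,\ud\omega\,.
\end{equation}
Take $0\leqslant\beta\in C^\infty_c((0,3))$ with $\beta=1$ on $[1,2]$, and set $\chi:=\eta\,\beta(\rho/r)$. Lemma \ref{lem:cacc} gives
\[
 \|\chi\nabla u\|\;\leqslant\;2\|u\nabla\chi\|\;\leqslant\;Cr^{-1}\|u\mathbf{1}_{\{\rho<3r\}}\|\;=\;o(r^{-1})\,.
\]
By \eqref{eq:r4} and the Cauchy-Schwarz inequality, the last term of \eqref{eq:remov} tends to zero. Thus $\int\eta^2uF(u)\,\ud\omega\leqslant\|u\nabla\eta\|^2$. Closed balls are compact by completeness, so we may choose $\eta=(1-d(p_0,\cdot)/R)_+$. Letting $R\to+\infty$ gives $uF(u)=0$.
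\end{proof}

\section{Smooth points of the singular set}\label{sec:smooth}

The purpose of this Section is to prove the following local statement, in which $p$ may be characteristic. The complementary range of orders is discussed in Subsect.~\ref{sec:nonsa}.

\begin{theorem}\label{thm:smooth}
Assume that $\omega$ has order $\alpha\geqslant1$ at $p\in\cZ$. If $u$ is a solution in a neighbourhood of $p$, then $p\notin\Sigma(u)$.
\end{theorem}

\subsection{A one-sided regularisation on the half-cylinder}~

Let $\mathcal{C}:=(0,+\infty)_x\times\T^{n-1}_y$, where $\T^{n-1}$ is the flat torus. For $b\geqslant0$ let
\[
 \cH_b\;:=\;L^2(\mathcal{C},x^{-b}\ud x\,\ud y)\,,
\]
with norm $\|\cdot\|_b$. We write $\langle f,g\rangle_b:=\int_{\mathcal{C}}fg\,x^{-b}\ud x\,\ud y$ whenever the integral converges absolutely. In particular,
\begin{equation}\label{eq:dual}
 |\langle f,g\rangle_b|\;\leqslant\;\|f\|_{b-1}\|g\|_{b+1}\qquad(b\geqslant1)\,.
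\end{equation}
The operators
\[
 J\;:=\;(1-\Delta_y)^{1/2}\,,\qquad\Lambda\;:=\;\partial_x+J
\]
act on $C^\infty_c(\mathcal{C})$ and on distributions on $\mathcal{C}$. Let $\cW_b$ be the completion of $C^\infty_c(\mathcal{C})$ in the weighted $H^1$-norm $\|f\|_{\cW_b}:=(\|\partial_xf\|_b^2+\|Jf\|_b^2)^{1/2}$. The next lemma is an elementary case of maximal regularity with power weights (compare \cite{PS}).

\begin{lemma}\label{lem:Lambda}
Let $b\geqslant0$ and $h>0$.
\begin{itemize}
 \item[(i)] $\|\Lambda f\|_b$ is an equivalent norm on $\cW_b$, and $\cW_b$ embeds continuously into $\cH_b$, $\cH_{b+1}$, and $\cH_{b+2}$.
 \item[(ii)] The map $1+h\Lambda:\cW_b\to\cH_b$ is bijective, and
 \begin{equation}\label{eq:resolvent}
  \|f\|_b^2+h^2\|\Lambda f\|_b^2\;\leqslant\;\|(1+h\Lambda)f\|_b^2\,.
 \end{equation}
 Moreover, $(1+h\Lambda)^{-1}\to1$ strongly on $\cH_b$ as $h\downarrow0$.
 \item[(iii)] If $g\in\cH_{b'}$ for some $b'\geqslant1$, and the distribution $(1+h\Lambda)g$ belongs to $\cH_b$, then $g\in\cW_b$.
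\end{itemize}
\end{lemma}

\begin{proof}
For $f\in C^\infty_c(\mathcal{C})$, integration by parts in $x$ gives
\begin{align}
 \langle\Lambda f,f\rangle_b\;&=\;\tfrac{b}{2}\|f\|_{b+1}^2+\langle Jf,f\rangle_b\;\geqslant\;0\,,\label{eq:accretive}\\
 \|\Lambda f\|_b^2\;&=\;\|f\|_{\cW_b}^2+b\,\langle Jf,f\rangle_{b+1}\;\geqslant\;\|f\|_{\cW_b}^2\,.\label{eq:elliptic}
\end{align}
Part (i) follows from \eqref{eq:elliptic}, from $\|f\|_b\leqslant\|Jf\|_b$, and from Hardy's inequality $\|f\|_{b+2}\leqslant\frac{2}{b+1}\|\partial_xf\|_b$.

Inequality \eqref{eq:resolvent} follows from \eqref{eq:accretive}, so $1+h\Lambda$ is injective with closed range. The range contains every product $\varphi(x)e(y)$ with $\varphi\in C^\infty_c((0,+\infty))$ and $Je=\lambda e$. Indeed, the solution of $h\phi'+(1+h\lambda)\phi=\varphi$ that vanishes near zero decays exponentially, so $\phi e\in\cW_b$. These products span a dense subspace of $\cH_b$, which proves surjectivity. The inverses are contractions on $\cH_b$, and $\|(1+h\Lambda)^{-1}f-f\|_b\leqslant h\|\Lambda f\|_b$ for $f\in C^\infty_c(\mathcal{C})$. This proves (ii).

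For (iii), let $\widetilde{g}\in\cW_b\subset\cH_{b+1}$ solve $(1+h\Lambda)\widetilde{g}=(1+h\Lambda)g$. Each Fourier coefficient in $y$ of $g-\widetilde{g}$ is a multiple of an exponential in $x$. It is also square-integrable near zero against $x^{-1}\ud x$. Hence it vanishes.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $\alpha\geqslant1$, $G\in\cW_{\alpha-1}$, and $e\in\cW_\alpha$. Then
\[
 \langle\Lambda G,G\rangle_\alpha\;\geqslant\;0\,,\qquad|\langle\Lambda G,e\rangle_\alpha|\;\leqslant\;C\,\|G\|_\alpha\|\Lambda e\|_\alpha\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dual} and Lemma \ref{lem:Lambda}(i), all the quantities involved are continuous in $(G,e)\in\cW_{\alpha-1}\times\cW_\alpha$. We may thus take $G,e\in C^\infty_c(\mathcal{C})$. The first claim is then \eqref{eq:accretive}. The second follows from $\langle\Lambda G,e\rangle_\alpha=\langle G,-\partial_xe+\alpha x^{-1}e+Je\rangle_\alpha$ and Lemma \ref{lem:Lambda}(i).
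\end{proof}

\begin{lemma}\label{lem:comm}
Let $a$ be a smooth function and $Y$ a smooth vector field, both compactly supported in $\R\times\T^{n-1}$. For every $b\geqslant0$ the commutators
\[
 [\Lambda,a]:\cH_b\to\cH_b\,,\qquad[\Lambda,Y]:\cW_b\to\cH_b
\]
are bounded, and their images consist of functions that vanish for large $x$.
\end{lemma}

\begin{proof}
One has $[\Lambda,a]=\partial_xa+[J,a]$. For fixed $x$ this is a pseudodifferential operator of order zero on the torus. It is bounded on $L^2(\T^{n-1})$ uniformly in $x$, and is zero for large $x$. If $Y=\sum_ja_j\partial_j$, then $[\Lambda,Y]=\sum_j[\Lambda,a_j]\partial_j$, because $\Lambda$ commutes with all partial derivatives.
\end{proof}

\subsection{Proof of the local theorem}~

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Choose coordinates $(x,y)$ centred at $p$ with $x=\psi$. Replacing $y_1$ by the primitive in $y_1$ of the density of $\mu$, we may assume $\ud\omega=|x|^{-\alpha}\ud x\,\ud y$. We regard a small coordinate cube $O$ as a subset of $\R\times\T^{n-1}$. It suffices to treat the side $x>0$, as the other side follows by reflection.

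Let $\chi,\eta\in C^\infty_c(O)$, with $\chi(p)\neq0$ and $\eta=1$ near $\supp\chi$. Set
\[
 v\;:=\;\eta u\mathbf{1}_{\{x>0\}}\in\cH_\alpha\,,\qquad Y_i\;:=\;\chi X_i\,,\qquad a_i\;:=\;Y_ix\,.
\]
We must prove that $\chi v\in\cF$. Corollary \ref{cor:apriori} says that
\begin{equation}\label{eq:start}
 Y_iv\in\cH_{\alpha-1}\,,\qquad a_iv\in\cH_{\alpha+1}\,.
\end{equation}
For $h\in(0,1]$ define
\[
 f:=(1+h\Lambda)^{-1}v\in\cW_\alpha\,,\quad G_i:=Y_if\,,\quad e_i:=2(X_i\chi)f\,,\quad r_i:=h[\Lambda,Y_i]f\,.
\]
Then $G_i\in\cH_\alpha$ and $e_i\in\cW_\alpha$. By Lemmas \ref{lem:Lambda} and \ref{lem:comm},
\begin{equation}\label{eq:uniform}
 \|f\|_\alpha+\|e_i\|_\alpha+h\|\Lambda e_i\|_\alpha+\|r_i\|_\alpha\;\leqslant\;C\|v\|_\alpha\,,
\end{equation}
with $C$ independent of $h$.

\emph{Step 1: decay at $x=0$ for fixed $h$.} As distributions on $\mathcal{C}$,
\begin{equation}\label{eq:commuted}
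 (1+h\Lambda)G_i\;=\;Y_iv+r_i\,,\qquad(1+h\Lambda)(a_if)\;=\;a_iv+h[\Lambda,a_i]f\,.
\end{equation}
The first right-hand side lies in $\cH_{\alpha-1}$, by \eqref{eq:start} and because $r_i\in\cH_\alpha$ vanishes for large $x$. The second lies in $\cH_{\alpha+1}$, by \eqref{eq:start} and because $f\in\cH_{\alpha+1}$. Since $G_i,a_if\in\cH_\alpha$, Lemma \ref{lem:Lambda}(iii) gives
\begin{equation}\label{eq:gain}
 G_i\in\cW_{\alpha-1}\subset\cH_{\alpha+1}\,,\qquad a_if\in\cW_{\alpha+1}\subset\cH_{\alpha+3}\,.
\end{equation}

\emph{Step 2: testing the equation.} Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,+\infty)$, and set $\theta_\varepsilon(x):=\theta(x/\varepsilon)$. The function $\theta_\varepsilon\chi^2f$ is of class $H^1$ and compactly supported in $O\cap M$. Hence \eqref{eq:weak} gives
\[
 \sum_i\langle Y_iv,\theta_\varepsilon(G_i+e_i)\rangle_\alpha+\langle\chi^2v,\theta_\varepsilon f\rangle_\alpha\;=\;-\sum_i\langle Y_iv,\theta_\varepsilon'\,a_if\rangle_\alpha\,.
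\]
As $|\theta_\varepsilon'|\leqslant Cx^{-1}\mathbf{1}_{\{x\leqslant2\varepsilon\}}$, each term on the right is bounded by
\[
 C\,\|Y_iv\|_{\alpha-1}\,\|a_if\mathbf{1}_{\{x\leqslant2\varepsilon\}}\|_{\alpha+3}\,,
\]
which tends to zero by \eqref{eq:gain}. On the left $G_i+e_i\in\cH_{\alpha+1}$, so dominated convergence applies. Therefore,
\begin{equation}\label{eq:tested}
 \sum_i\langle Y_iv,G_i+e_i\rangle_\alpha+\langle\chi^2v,f\rangle_\alpha\;=\;0\,.
\end{equation}

\emph{Step 3: the uniform bound.} Substitute $Y_iv=G_i+h\Lambda G_i-r_i$ into \eqref{eq:tested}:
\[
 \begin{split}
 \sum_i\big(&\|G_i\|_\alpha^2+h\langle\Lambda G_i,G_i\rangle_\alpha\big)\\
 &=\;\sum_i\big(\langle r_i,G_i+e_i\rangle_\alpha-\langle G_i,e_i\rangle_\alpha-h\langle\Lambda G_i,e_i\rangle_\alpha\big)-\langle\chi^2v,f\rangle_\alpha\,.
 \end{split}
\]
Lemma \ref{lem:sign} applies because of \eqref{eq:gain}. Together with \eqref{eq:uniform}, it yields
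\[
 \sum_i\|G_i\|_\alpha^2\;\leqslant\;C\|v\|_\alpha\Big(\|v\|_\alpha+\sum_i\|G_i\|_\alpha\Big)\,.
\]
Thus $X_i(\chi f)=G_i+\frac12e_i$ is bounded in $\cH_\alpha$ uniformly in $h$. Multiplication by $\chi$ maps $\cW_\alpha$ into $\cF$, so $\chi f$ is bounded in $\cF$. As $h\downarrow0$ it converges to $\chi v$ in $L^2$. Hence $\chi v\in\cF$.
\end{proof}

\subsection{Lack of self-adjointness between the thresholds}\label{sec:nonsa}~

\begin{proposition}\label{prop:nonsa}
If $\omega$ has order $\alpha\in(-3,1)$ at some $p\in\cZ$, then $H$ has infinite deficiency index.
\end{proposition}

\begin{proof}
If all the $X_i$ were tangent to $\cZ$ near $p$, so would be their brackets. Hence, after moving $p$ slightly along $\cZ$, we have $\nabla\psi(p)\neq0$. Take $x=\psi$, and coordinates $y_j$ that are constant along the integral curves of $\sum_i(X_i\psi)X_i$. Then $\nabla x\cdot\nabla y_j=0$. Writing $\ud\mu=w\,\ud x\,\ud y$ and $\kappa:=w|\nabla x|^2>0$, we have for $x>0$
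\[
 \Delta_\omega\;=\;w^{-1}x^\alpha\,\partial_x\,x^{-\alpha}\kappa\,\partial_x+T\,,
\]
where $T$ contains only $y$-derivatives and has coefficients smooth up to $x=0$.

For small $x_0>0$ let $E(x,y):=\int_{x_0}^xt^\alpha\kappa(t,y)^{-1}\ud t$. This function and its $y$-derivatives are $O(\int_x^{x_0}t^\alpha\ud t)$. Since $-3<\alpha<1$, they are square-integrable against $x^{-\alpha}$ near $x=0$, and so are the constants. Let $\theta(x)$ be smooth, equal to one near zero, and supported in $|x|<x_0$. For a test function $\varphi(y)$ with small support, set $v_\varphi:=\theta\varphi\mathbf{1}_{\{x>0\}}$. Both $1$ and $E$ are annihilated by $\partial_xx^{-\alpha}\kappa\,\partial_x$, so $v_\varphi$ and $Ev_\varphi$ belong to $\mathcal{D}(H^*)$. Green's formula gives
\[
 \langle H^*(Ev_\varphi),v_\varphi\rangle-\langle Ev_\varphi,H^*v_\varphi\rangle\;=\;\int\varphi^2\,\ud y\,.
\]
Thus $v_\varphi\notin\mathcal{D}(\overline{H})$ unless $\varphi=0$, and $\mathcal{D}(H^*)/\mathcal{D}(\overline{H})$ is infinite-dimensional.
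\end{proof}

\section{Points of corank two}\label{sec:two}

At a point of corank two the weight is not monotone in any direction on the whole of $\{\psi>0\}$. However, Theorem \ref{thm:smooth} already confines the defect set to the edge of the cone $\{\psi=0\}$, and there a Hardy inequality of sufficient strength is available.

\begin{theorem}\label{thm:two}
Let $p$ be a determinantal point of corank two at which the horizontal Hessian has rank at least two. If $u$ is a solution in a neighbourhood of $p$, then $p\notin\Sigma(u)$.
\end{theorem}

The determinant on $\R^{2\times2}$ is a quadratic form $q$ of signature $(2,2)$. We may therefore use coordinates $(z,\zeta,s)\in\R^2\times\R^2\times\R^{n-4}$ on a neighbourhood $O$ of $p$, with
\[
 \psi\;=\;q(z,\zeta)\;=\;|z|^2-|\zeta|^2\,.
\]
Set $S_2:=\{z=\zeta=0\}$ and $\Omega:=O\cap\{\psi>0\}$. On $\Omega$ one has $|\zeta|<|z|$ and $\psi\leqslant|z|^2$.

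Let $B_i(s):=(X_iz,X_i\zeta)(0,0,s)\in\R^4$. On $S_2$,
\[
 X_iX_j\psi\;=\;2Q_{ij}(s)\,,\qquad Q_{ij}(s)\;:=\;q(B_i(s),B_j(s))\,,
\]
where $q$ also denotes the polarised form. The matrix $Q(s)$ has at most two positive and at most two negative eigenvalues. We are free to rotate the frame $X_1,\dots,X_m$ and to make $q$-orthogonal linear changes of $(z,\zeta)$, both depending smoothly on $s$. The $B_i$ transform linearly under these operations.

\subsection{Two positive directions}~

\begin{lemma}\label{lem:case1}
Assume that $Q(0)$ has two positive eigenvalues. Then, in suitable coordinates as above and for $O$ small enough, \eqref{eq:hyp} holds with a Lipschitz function $\rho$ comparable to $|z|$ and a bounded $W\geqslant|\nabla\rho|^2$ such that $\inf_\Omega W>0$.
\end{lemma}

\begin{proof}
For small $s$, two eigenvalues of $Q(s)$ are bounded below by a positive constant, and the others are non-positive. So the positive spectral subspace depends smoothly on $s$. After rotating the frame, $B_1(s)$ and $B_2(s)$ span a $q$-positive plane, and the other $B_i(s)$ lie in its $q$-orthogonal complement. After a change of $(z,\zeta)$, these two planes are $\{\zeta=0\}$ and $\{z=0\}$. Thus, on $S_2$, one has $\nabla z_j\cdot\nabla\zeta_k=0$, and $\Gamma(s):=(\nabla z_j\cdot\nabla z_k)_{j,k}$ is positive definite.

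Set $\rho^2:=z\cdot\Gamma(s)^{-1}z$. On $\Omega$ the coefficients of the $X_i$ differ by $O(\rho)$ from their values at $(0,0,s)$. Also, $\sum_{j,k}\Gamma_{jk}\partial_{z_j}\partial_{z_k}\log\rho=0$, as $z$ is two-dimensional. Hence, on $\Omega$,
\[
 |\nabla\rho|^2=1+O(\rho)\,,\qquad\Delta_\mu\log\rho=O(\rho^{-1})\,,\qquad\nabla\psi\cdot\nabla\log\rho=\frac{2|z|^2}{\rho^2}+O(\rho)\,.
\]
The last quantity is positive if $O$ is small. Sum \eqref{eq:hardy} over $i$, with $X=X_i$ and $v=-X_i\log\rho$. Since $0<\psi\leqslant|z|^2$, the resulting weight is
\[
 -\Delta_\mu\log\rho+\frac{\nabla\psi\cdot\nabla\log\rho}{\psi}-\frac{|\nabla\rho|^2}{\rho^2}\;\geqslant\;\frac{2-|\nabla\rho|^2}{\rho^2}-\frac{C}{\rho}\;\geqslant\;\frac{|\nabla\rho|^2}{\rho^2}-\frac{C'}{\rho}\,.
\]
Take $W=|\nabla\rho|^2$.
\end{proof}

\subsection{At most one positive direction}~

\begin{lemma}\label{lem:case2}
The conclusion of Lemma \ref{lem:case1} also holds if $Q(0)$ has rank at least two and at most one positive eigenvalue.
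\end{lemma}

\begin{proof}
\emph{Step 1: normal form at $p$.} Rotate the frame so that $Q(0)$ is diagonal. We claim that there are $\kappa_1\geqslant0$ and $\kappa_2>0$ such that, for every $\delta>0$, in suitable coordinates
\begin{equation}\label{eq:normal}
 \begin{split}
 &B_1(0)=\kappa_1\partial_{z_1}\,,\qquad B_2(0)=\kappa_2\partial_{\zeta_1}\,,\\
 &X_iz_1(p)=0\,,\qquad|X_iz_2(p)|\leqslant\delta\qquad\textrm{for }i\geqslant2\,.
 \end{split}
\end{equation}

If there is no positive eigenvalue, there are two negative ones. The corresponding vectors $B_i(0)$ span a negative plane, which we take as $\{z=0\}$. The other $B_i(0)$ are null and orthogonal to this plane, hence zero. We obtain \eqref{eq:normal} with $\kappa_1=0$ by adding the zero field to the frame as $X_1$, which changes neither $|\nabla\phi|$ nor $\Delta_\omega$.

If there is one positive eigenvalue, there is also a negative one, and we can arrange the first line of \eqref{eq:normal}. The other $B_i(0)$ lie in the Lorentzian plane with coordinates $(z_2,\zeta_2)$. They are mutually orthogonal and satisfy $q\leqslant0$, so they all lie on one line on which $q\leqslant0$. If this line is negative, a hyperbolic rotation takes it to the $\zeta_2$-axis. If it is null, a hyperbolic rotation contracts it by any prescribed factor. The claim follows.

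\emph{Step 2: choice of the parameters.} Take smooth functions $\eta_1,\eta_2$ of $z\neq0$, homogeneous of degree zero, and $\varepsilon>0$, such that $\eta_1^2+\eta_2^2=1$ and
\[
 \eta_1=0\;\textrm{ if }|z_2|\geqslant\tfrac13|z_1|\,,\qquad\eta_1=1\;\textrm{ if }|z_2|\leqslant\varepsilon|z|\,,\qquad\kappa_1^2\sum_j|\partial_{z_1}\eta_j|^2\leqslant\frac{\kappa_2^2}{4|z|^2}\,.
\]
For instance, take the cosine and sine of a slowly varying function of $\log|z_2/z_1|$. Next fix $L\geqslant1$ with $\kappa_1^2/(L\varepsilon^2)\leqslant\kappa_2^2/8$, then $\delta$ with $mL\delta^2\leqslant\kappa_2^2/8$, and then coordinates satisfying \eqref{eq:normal}. Set
\[
 \rho^2\;:=\;z_1^2+Lz_2^2\,,\qquad W\;:=\;\kappa_1^2\eta_1^2+\tfrac12\kappa_2^2\,.
\]
Below, $o(1)$ denotes terms that tend to zero uniformly on $\Omega$ as $O$ shrinks to $p$. By \eqref{eq:normal},
\[
 |\nabla\rho|^2\;\leqslant\;\kappa_1^2\,\frac{z_1^2}{\rho^2}+mL\delta^2+o(1)\,.
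\]
The first term is always at most $\kappa_1^2$, and it is at most $\kappa_2^2/8$ where $\eta_1\neq1$. Hence $|\nabla\rho|^2\leqslant W$ for small $O$.

\emph{Step 3: the Hardy inequality.} Let $\phi\in C^\infty_c(\Omega)$. Since $X_2^2\psi=-2\kappa_2^2+o(1)$ and $X_2\psi=o(1)$, inequality \eqref{eq:hardypsi} gives
\begin{equation}\label{eq:X2}
 \int|X_2\phi|^2\,\ud\omega\;\geqslant\;\kappa_2^2\int\frac{\phi^2}{\psi}\,\ud\omega\;\geqslant\;\kappa_2^2\int\frac{\phi^2}{|z|^2}\,\ud\omega\,.
\end{equation}
On $\supp\eta_1$ one has $z_1^2\geqslant\frac{9}{10}|z|^2$, whence
\[
 \frac{(X_1\psi)^2}{\psi}\;\geqslant\;\frac{(X_1\psi)^2}{|z|^2}\;\geqslant\;\frac{18}{5}\kappa_1^2-o(1)\,,\qquad X_1^2\psi\;=\;2\kappa_1^2+o(1)\,.
\]
If $\kappa_1>0$, inequality \eqref{eq:hardypsi} therefore gives
\begin{equation}\label{eq:X1}
 \int|X_1(\eta_1\phi)|^2\,\ud\omega\;\geqslant\;\kappa_1^2\int\frac{\eta_1^2\phi^2}{|z|^2}\,\ud\omega\,,
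\end{equation}
and for $\kappa_1=0$ this is trivial. Finally, $\sum_j|X_1\eta_j|^2\leqslant(\kappa_2^2/4+o(1))|z|^{-2}$ by \eqref{eq:normal}, so that
\[
 |X_1\phi|^2\;=\;\sum_j|X_1(\eta_j\phi)|^2-\phi^2\sum_j|X_1\eta_j|^2\;\geqslant\;|X_1(\eta_1\phi)|^2-\frac{\kappa_2^2\phi^2}{2|z|^2}\,.
\]
Combining this with \eqref{eq:X2} and \eqref{eq:X1} gives $\int|\nabla\phi|^2\ud\omega\geqslant\int W|z|^{-2}\phi^2\ud\omega$. As $\rho\geqslant|z|$, this implies \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The function $u_+:=u\mathbf{1}_\Omega$ is a solution in $O$. The measure has order one at each point of $(\cZ\cap O)\setminus S_2$, so $\Sigma(u_+)\subset S_2$ by Theorem \ref{thm:smooth}. The function $\rho$ given by Lemma \ref{lem:case1} or Lemma \ref{lem:case2} is positive on $\Omega$ and vanishes on $S_2$. Hence Lemma \ref{lem:agmon}(ii) gives $p\notin\Sigma(u_+)$. Replacing $\psi$ by $-\psi$ gives the same for $u-u_+$.
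\end{proof}

\section{Continuation: points of higher corank}\label{sec:three}

Points of corank at least three will be removed through Lemma \ref{lem:remov}. Fix a determinantal point $p$ of corank $k\geqslant3$, with coordinates as in \eqref{eq:det}, and a small closed coordinate cube $K$ centred at $p$. Let $\sigma_1\leqslant\dots\leqslant\sigma_k$ be the singular values of $A$.

\begin{theorem}\label{thm:three}
If $u$ is a solution in a neighbourhood of $K$, then
\[
 \int_{K\cap\{\sigma_3<r\}}\min\{u^2,1\}\,\ud\omega\;=\;O(r^4)\qquad\textrm{as }r\downarrow0\,.
\]
\end{theorem}

The image of Lebesgue measure on $\R^{k\times k}$ under the singular value map has density proportional to $\prod_{i<j}(\sigma_j^2-\sigma_i^2)$ (see, e.g., \cite{ER}), which is at most $\prod_j\sigma_j^{2j-2}$. Moreover, $|\psi|=\sigma_1\cdots\sigma_k$, and $|\ud\psi|\geqslant\sigma_2\cdots\sigma_k$ because the gradient of the determinant is the cofactor matrix. Therefore, for every $\varepsilon\in(0,1)$ and $r\leqslant1$,
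\begin{equation}\label{eq:svd}
 \int_{K\cap\{\sigma_3<r\}}|\psi|^{\varepsilon-1}\,\ud\mu\;\leqslant\;C_\varepsilon r^6\,,\qquad\int_K|\psi|^{\varepsilon-1}|\ud\psi|^{-1}\,\ud\mu\;<\;+\infty\,.
\end{equation}
The first integral diverges for $\varepsilon=0$, so a thin layer around $\cZ$ needs a separate argument. There we use \eqref{eq:apriori}, together with the following consequence of the bracket generating condition.

\begin{lemma}\label{lem:sublevel}
There is $\gamma\in(0,\frac12)$ such that the set
\[
 \mathcal{B}_\tau\;:=\;K\cap\{|\psi|\leqslant\tau\,,\;|\nabla\psi|\leqslant\tau^{1/4}\}
\]
satisfies $\mu(\mathcal{B}_\tau)=O(\tau^{1+\gamma})$ as $\tau\downarrow0$.
\end{lemma}

\begin{proof}
Choose $\ell$ such that the brackets of length at most $\ell$ span the tangent space on $K$. Let $D_j$ be the maximum of $|X_{i_1}\cdots X_{i_j}\psi|$ over all words of length $j$. Then $|\ud\psi|\leqslant C\max_{1\leqslant j\leqslant\ell}D_j$ on $K$. Define $t_1:=\tau^{1/4}$ and $t_{j+1}:=t_j^{1/7}$.

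By \eqref{eq:svd}, the part of $\mathcal{B}_\tau$ where $|\ud\psi|\leqslant t_{\ell+1}$ has measure at most $C_\varepsilon\tau^{1-\varepsilon}t_{\ell+1}$. This is a bound of the required form if $\varepsilon$ is small.

At any other point of $\mathcal{B}_\tau$ one has $D_1\leqslant t_1$ and, for small $\tau$, $\max_{j\leqslant\ell}D_j\geqslant c\,t_{\ell+1}>t_\ell$. So there is $j<\ell$ with $D_j\leqslant t_j$ and $D_{j+1}>t_{j+1}$. With $t:=t_{j+1}$, there are thus a function $f=X_{i_1}\cdots X_{i_j}\psi$ and an index $i$ such that, at this point,
\begin{equation}\label{eq:type}
 |\psi|\leqslant\tau\,,\qquad|f|\leqslant t^7\,,\qquad|X_i\psi|\leqslant t^7\,,\qquad|X_if|>t\,,\qquad|\ud\psi|>t\,.
\end{equation}
There are finitely many choices of $(j,f,i)$. Fix one. Wherever \eqref{eq:type} holds,
\[
 C\,|\ud\psi\wedge\ud f|\;\geqslant\;|(X_if)\,\ud\psi-(X_i\psi)\,\ud f|\;\geqslant\;t^2-Ct^7\;\geqslant\;\tfrac12t^2\,.
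\]
Hence $(\psi,f)$ can be completed by $n-2$ of the coordinates to a map $\Phi$ whose Jacobian at that point has modulus at least $ct^2$. In particular $\|(D\Phi)^{-1}\|\leqslant Ct^{-2}$ there.

Divide $K$ into $O(t^{-2n})$ cubes of side at most $c_0t^2$. The second derivatives of $\Phi$ are bounded independently of $\tau$. So, if $c_0$ is a small constant, on each cube containing a point that satisfies \eqref{eq:type} the corresponding $\Phi$ is injective and $|\det D\Phi|\geqslant ct^2/2$. By a change of variables, the points of that cube that satisfy \eqref{eq:type} have measure at most $Ct^{-2}\,\tau\,t^7\,t^{2(n-2)}$. Summing over the cubes gives $C\tau t\leqslant C\tau t_\ell$, which is again of the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Set $\tau:=r^{4/\gamma}$, and split $K\cap\{\sigma_3<r\}$ into three parts.

The part where $|\psi|>\tau$ has $\omega$-measure at most $C\tau^{-\gamma/2}r^6=Cr^4$, by \eqref{eq:svd} with $\varepsilon=\gamma/2$.

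Where $|\psi|\leqslant\tau$ and $|\nabla\psi|\geqslant|\psi|^{1/4}$, one has $1\leqslant\tau^{1/2}|\nabla\psi|^2/|\psi|$. By Corollary \ref{cor:apriori}, the integral of $u^2$ over this part is $O(\tau^{1/2})=O(r^4)$.

In the remaining part, the points with $2^{-j-1}\tau<|\psi|\leqslant2^{-j}\tau$ belong to $\mathcal{B}_{2^{-j}\tau}$. By Lemma \ref{lem:sublevel}, this part has $\omega$-measure at most $C\sum_{j\geqslant0}(2^{-j}\tau)^\gamma=O(r^4)$.
\end{proof}

\section{Putting everything together}\label{sec:all}

It remains to deduce the results of Sect.~\ref{sec:intro} from the local statements.

\begin{proof}[Proof of Theorem \ref{thm:hyper} and Corollary \ref{cor:martinet}]
Part (ii) is Proposition \ref{prop:nonsa}. For part (i), let $u$ be a solution in $N$. The order is locally constant on $\cZ$, so $S:=\{p\in\cZ\,|\,\alpha(p)\leqslant-3\}$ is closed. By Theorem \ref{thm:smooth}, $\Sigma(u)\subset S$. Let $\rho$ be as in Lemma \ref{lem:remov}. Near each point of $S$ one has $|\psi|\leqslant C\rho$, so locally $\omega(\{\rho<r\})=O(r^{1-\alpha})=O(r^4)$. Lemma \ref{lem:remov} gives $u=0$. The corollary is an instance of the case $\alpha\equiv1$.
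\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $u$ be a solution in $N$, and let $S$ be the set of points of corank at least three. In a chart \eqref{eq:det}, the order of vanishing of $\psi$ at $(A,s)$ is the corank of the matrix $A$. So $S$ is closed, and near each of its points it is the zero set of the Lipschitz function $\sigma_3$. At points of corank one, $\omega$ has order one. Thus Theorems \ref{thm:smooth} and \ref{thm:two} give $\Sigma(u)\subset S$. Locally $\sigma_3\leqslant C\rho$, so Theorem \ref{thm:three} and a finite covering give \eqref{eq:r4}. By Lemma \ref{lem:remov}, $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
In local trivialisations, the $1$-jet of $\xi$ at $p$ is a pair $(P,P')$, with $P\in\R^{n\times n}$ and $P'\in\mathrm{Hom}(\R^n,\R^{n\times n})$. If $P$ has corank $k\geqslant1$, then $P'$ induces a linear map
\[
 \beta:\R^n\to\mathrm{Hom}(\ker P,\operatorname{coker}P)\;\cong\;\R^{k\times k}\,,
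\]
and $P'\mapsto\beta$ is linear and onto. Choose bases in which $P$ is block diagonal, with an invertible block of size $n-k$ and a zero block. Let $A$ be the Schur complement of the invertible block in the matrix of $\xi$ near $p$. Then $A(p)=0$, $\ud A(p)=\beta$, and $\det\xi$ equals $\det A$ times a non-vanishing smooth function.

If $\beta$ is onto, the entries of $A$ are part of a coordinate system, so by \eqref{eq:vol} the point $p$ is determinantal of corank $k$. If moreover $k=2$, the rank of the horizontal Hessian is the rank of the quadratic form $\det\circ\,\beta$ on $\operatorname{ran}P\cong\R^{n-2}$. The assumptions of Theorem \ref{thm:det} therefore hold if the $1$-jet of $\xi$ avoids the following two sets.

\emph{(a) Jets with $k\geqslant1$ and $\beta$ not onto.} Matrices of corank $k$ have codimension $k^2$. If $k^2\leqslant n$, the non-surjective maps $\beta$ have codimension $n-k^2+1$. In every case the total codimension is at least $n+1$.

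\emph{(b) For $n\geqslant4$, jets with $k=2$ such that $\det\circ\,\beta$ has rank at most one on $\operatorname{ran}P$.} A non-degenerate quadratic form on $\R^4$ has rank at least two on every subspace of dimension at least three. So for these jets $\beta|_{\operatorname{ran}P}$ has rank at most two. The maps $\R^{n-2}\to\R^4$ of rank at most two form an irreducible variety of codimension $2(n-4)$, and the condition on $\det\circ\,\beta$ defines a proper algebraic subset of it. The total codimension is at least $4+2(n-4)+1\geqslant n+1$.

The union of these two sets is semialgebraic in each fibre of the jet bundle, and is invariant under changes of coordinates and trivialisations. Its closure has the same codimension, and is locally a finite union of submanifolds of codimension greater than $n$. Let $\mathcal{G}$ be the set of morphisms whose $1$-jet avoids this closure. It is open in the Whitney topology, and it is dense by Thom's transversality theorem \cite[Chapter II]{GG}. Theorem \ref{thm:det} applies to every complete almost-Riemannian structure in $\mathcal{G}$.

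If $N$ is compact, every structure is complete and the bracket generating condition is open. This gives the last assertion.
\end{proof}

\end{document}
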